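\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\Reg}{\mathcal R}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\title{Free Boundaries in the Nonlocal to Local Limit of the Stefan Problem: Sharp Rate, Regularity and First Order Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-phase Stefan problem in $\R^n$ with a convolution kernel $k$ rescaled to the length $\e$, under the condition $\hat k(\xi)=1-|\xi|^2+o(|\xi|^2)$. We prove that its free boundary converges to that of the classical Stefan problem, globally in time and through the singularities of the limit. At regular points the error is at most of order
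$$\omega(\e)=\int_{\R^n}|x|^2\min\{1,\e|x|\}\,k(x)\,dx,$$
and this order is attained for every kernel. The same bound on the melting time holds at singular points if $k$ is even, and up to a logarithm in general. For weakly differentiable kernels, the melting times are uniformly Lipschitz and the free boundaries converge in $C^1$ near regular points, so that they no longer jump there. If $k$ has a finite third moment, we determine the first order term of the error.
\end{abstract}

\section{Introduction}

The {\it classical one-phase Stefan problem} models a body of water that melts the ice around it, and its principal unknown is the moving interface. If heat is exchanged over a small positive distance $\e$, one is led to the {\it nonlocal one-phase Stefan problem}
\begin{equation}\label{nonlocal}
\begin{cases}
\partial_t\gamma_\e=L_\e\gamma_\e^+ & t>0,\ x\in\R^n,\\
\gamma_\e(0,x)=\gamma_0(x) & x\in\R^n,
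\end{cases}
\end{equation}
where $L_\e\phi=\e^{-2}(k_\e*\phi-\phi)$ and $k_\e(x)=\e^{-n}k(x/\e)$. Here $\gamma_\e$ is the enthalpy and $\gamma_\e^+$ is the temperature. The kernel satisfies
\begin{description}
\item[(K)] $\quad k\in C(\R^n)\cap L^\infty(\R^n)$, $\ k\ge0$, $\ k(0)>0$, $\ \int_{\R^n}k\,dx=1$,
\end{description}
and the {\it optimal convergence condition} of Chen, Li and Zhou \cite{CLZ},
\begin{equation}\label{optimal}
\hat k(\xi)=1-|\xi|^2+o(|\xi|^2)\quad\text{as }\xi\to0.
\end{equation}
By \cite[Proposition 1.2]{CLZ}, this means that $\int x_ik\,dx=0$ and $\int x_ix_jk\,dx=2\delta_{ij}$. For the initial data, $\Omega_0$ is a smooth bounded domain and
\begin{equation}\label{data}
0\le\gamma_0\le M\ \text{ in }\bar\Omega_0,\qquad \int_{\Omega_0}\gamma_0\,dx>0,\qquad \gamma_0=-1\ \text{ in }\R^n\setminus\bar\Omega_0 .
\end{equation}
The diffusivity and the latent heat have been scaled to one. {\it The assumptions \textbf{(K)}, \eqref{optimal} and \eqref{data} are in force throughout the paper.}

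The classical problem with the same data is the variational inequality
\begin{equation}\label{VI}
v\ge0,\qquad v_t-\Delta v\ge\gamma_0,\qquad (v_t-\Delta v-\gamma_0)v=0,\qquad v(0,\cdot)=0,
\end{equation}
and its temperature is $\theta=v_t$; see \cite{Fr}. We describe the two free boundaries by the {\it melting times}
$$
s_\e(x)=\inf\{t\ge0\mid\gamma_\e(t,x)\ge0\},\qquad s(x)=\inf\{t\ge 0\mid v(t,x)>0\},
$$
with values in $[0,\infty]$. The regions occupied by water are
$$
\Omega_\e(t)=\{\gamma_\e(t,\cdot)\ge0\}=\{s_\e\le t\},\qquad \Omega(t)=\{s\le t\}.
$$
The classical free boundary $\{t=s(x)\}$ is smooth outside a relatively closed set $\Sigma$ of singular points \cite{C77,KN}. Such points occur, for instance, when two fronts collide or a piece of ice vanishes. The {\it regular set}
$$
\Reg=\{x\mid 0<s(x)<\infty,\ (s(x),x)\notin\Sigma\}
$$
is open and has full measure in $\{0<s<\infty\}$. In $\Reg$ the front has the outer normal $\nu=\nabla s/|\nabla s|$ and the speed $1/|\nabla s|$.

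The problem \eqref{nonlocal} was introduced by Br\"andle, Chasseigne and Quir\'os \cite{BCQ}. For radial kernels with compact support, they proved that the solutions converge and that the mushy regions disappear as $\e\to0$. Chen, Li and Zhou \cite{CLZ} showed that $\int_0^t\gamma_\e^+d\tau\to v$ a.e.\ under \eqref{optimal} alone. They also gave examples of the {\it jumping phenomenon}, in which water appears at a positive distance from the existing water. These results do not say how far the nonlocal free boundary is from the classical one, whether its normal and speed converge, or whether it keeps jumping when $\e$ is small. For a different nonlocal model in one dimension, with an even, compactly supported kernel and smooth data, Du and Ni \cite{DN} bounded the error of the free boundary by $\e^\alpha$ with $\alpha<1/2$. {\it The aim of this paper is to answer these three questions for \eqref{nonlocal} in every dimension, without any assumption on the regularity of the limit.}

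\medskip
We begin with the position of the free boundary. Set
\begin{equation}\label{omega}
\omega=\omega(\e)=\int_{\R^n}|x|^2\min\{1,\e|x|\}\,k(x)\,dx .
\end{equation}
Then $c\e\le\omega(\e)\to0$. If $k$ has a finite moment of order $2+\alpha$, $0<\alpha\le1$, then $\omega(\e)\le C\e^\alpha$.

\begin{thm}[Convergence rate]\label{thm-rate}
For every $T>0$, $\min\{s_\e,T\}\to\min\{s,T\}$ uniformly in $\R^n$. Also $\gamma_\e^+\to\theta$ locally uniformly in $(0,\infty)\times\R^n$. Moreover, the following hold for small $\e$, with constants independent of $\e$.
\begin{itemize}
\item[(i)] Given $0<t_*<T$, we have
$$
\Omega(t-C\delta)\subseteq\Omega_\e(t)\subseteq\Omega(t+C\delta)\qquad\text{for }t_*\le t\le T,
$$
where $\delta=\omega(\e)$ if $k$ is even, and $\delta=\omega(\e)|\log\omega(\e)|$ in general.
\item[(ii)] For every kernel and every compact set $K\subset\Reg$, we have $\sup_K|s_\e-s|\le C\omega(\e)$.
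\end{itemize}
\end{thm}

Part (i) covers the singular points. We do not know whether the logarithm is needed there when $k$ is not even. The order $\omega(\e)$ cannot be improved for any kernel.

\begin{thm}[Optimality]\label{thm-sharp}
Let $\Omega_0$ be a ball centered at the origin and let $\gamma_0$ be radial. For every kernel, there exist a compact set $K\subset\Reg$ and $c>0$ such that
$$
\sup_K|s_\e-s|\ge c\,\omega(\e)\qquad\text{for all small }\e .
$$
In particular, $s_\e-s=O(\e)$ locally uniformly in $\Reg$ if and only if $\int|x|^3k\,dx<\infty$.
\end{thm}

Next we turn to regularity. The problem \eqref{nonlocal} has no smoothing effect, and $\gamma_0$ is only bounded. Nevertheless the free boundary is regular down to the length $\e^2$, far below the range of the interaction. It is regular at all scales under the extra assumption
\begin{description}
\item[(K$'$)] $\quad k\in W^{1,1}(\R^n)$, $\ \int_{\R^n}|x||\nabla k|\,dx<\infty$.
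\end{description}

\begin{thm}[Regularity]\label{thm-reg}
Let $d_\e(y)=|y|+\e^2$ in general, and $d_\e(y)=|y|$ if \textbf{(K$'$)} holds.
\begin{itemize}
\item[(i)] If $K\subset\{0<s<\infty\}$ is compact, then $|s_\e(x)-s_\e(x')|\le Cd_\e(x-x')$ for $x,x'\in K$ and small $\e$, with $C$ independent of $\e$.
\item[(ii)] If $K\subset\Reg$ is compact, then
$$
\lim_{\e\to0}\ \sup_{x,x'\in K,\ x\ne x'}\frac{|(s_\e-s)(x)-(s_\e-s)(x')|}{d_\e(x-x')}=0.
$$
\item[(iii)] Under \textbf{(K$'$)}, $s_\e$ is of class $C^1$ in $\{0<s_\e<\infty\}$, and $s_\e\to s$ in $C^1_{loc}(\Reg)$.
\end{itemize}
\end{thm}

Suppose that \textbf{(K$'$)} holds and that the classical free boundary has no singular point for $0<t_1\le t\le t_2$. By Theorems \ref{thm-rate} and \ref{thm-reg} and the implicit function theorem, for small $\e$ and these $t$, the whole of $\partial\Omega_\e(t)$ is a $C^1$ normal graph over $\partial\Omega(t)$, and its normal and speed converge uniformly. The same is true locally near any regular point. Thus {\it for small $\e$, jumping is confined to an arbitrarily small neighborhood of $\Sigma$ and of the initial time.} In \cite{CLZ}, jumping is excluded when $\Omega_0$ is convex and $k$ is radially decreasing.

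Finally we compute the error when $\int|x|^3k\,dx<\infty$. It has two parts. The first comes from a boundary layer. For a unit vector $\nu$, consider the random walk on $\R$ which starts at $0$ and whose steps have the law of $x\cdot\nu$ under $k(x)dx$. Let $-Z_\nu$ be its first negative value, and set
\begin{equation}\label{rho}
\rho(\nu)=\frac{\E Z_\nu^2}{2\,\E Z_\nu}\in(0,\infty).
\end{equation}
The second comes from the asymmetry of $k$. Let $\mathcal P=-\frac16\int(y\cdot\nabla)^3k(y)\,dy$, a differential operator of order three, and consider the linear problem
\begin{equation}\label{linear}
\begin{cases}
w_t-\Delta w=\mathcal Pv & \text{in }\{v>0\},\text{ in the sense of distributions},\\
w\to0 & \text{at }(s(x),x)\text{ for every }x\in\Reg,\\
\|w(t,\cdot)\|_{L^\infty}\to0 & \text{as }t\to0.
\end{cases}
\end{equation}

\begin{thm}[First order correction]\label{thm-first}
Assume that $\int|x|^3k\,dx<\infty$. Then \eqref{linear} has a unique solution that is bounded on bounded time intervals. It is smooth up to the regular part of the free boundary, and
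\begin{equation}\label{expansion}
s_\e(x)=s(x)+\e\,|\nabla s(x)|\,\Big(\rho(\nu(x))+\partial_\nu w(s(x),x)\Big)+o(\e)
\end{equation}
locally uniformly in $\Reg$.
\end{thm}

If the third moments of $k$ vanish, then $w=0$ and {\it the nonlocal front trails the classical one by the distance $\e\rho(\nu)+o(\e)$}. This distance does not depend on the data, the curvature, the speed, or the singularities that have occurred before. When $k$ has a finite fourth moment, Siegmund's formula \cite[Chapter X]{Si} gives
$$
\rho(\nu)=-\frac1{12}\int_{\R^n}(x\cdot\nu)^3k\,dx-\frac1\pi\int_0^\infty\log\frac{|1-\hat k(\lambda\nu)|}{\lambda^2}\,\frac{d\lambda}{\lambda^2}.
$$
For example, $\rho=1$ for $k=\frac12e^{-|x|}$ on $\R$. This formula is not used below.

The constant $\rho$ is the continuity correction of optimal stopping. It goes back to Chernoff \cite{Ch} and was developed for random walks on the line by Hogan \cite{Ho} and by Lai, Yao and AitSahlia \cite{LYA}. Our planar profile in Lemma \ref{lem-profile} comes from that theory. For elliptic obstacle problems, the response of a regular free boundary to a smooth perturbation is studied in \cite{SS}, and its behavior under homogenization in \cite{AF,AK}.

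The proofs have to deal with the following difficulties.
\begin{itemize}
\item The usual way to locate an approximate free boundary is nondegeneracy \cite{BC,No}. It loses a square root and would give $\omega^{1/2}$ here.
\item The error $L_\e v-\Delta v$ is of order one at the free boundary, and near $\Sigma$ there is no smooth distance function from which to build a boundary layer.
\item The kernel may have a heavy tail, so no argument is purely local.
\end{itemize}
We use $u=\sqrt{2v}$ in place of the distance function. This is possible because of the one-sided estimate $u_t-\Delta u\le C$, which we prove up to the singular set. It is in the spirit of the estimates of Aronson and B\'enilan \cite{AB} and Modica \cite{Mo}. The resulting upper and lower solutions are compared with the nonlocal solution by a nonlocal version of Caffarelli's maximum principle argument \cite{C78}; see also \cite[Section 3]{FRS}.

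Section 2 contains the maximum principles and the a priori estimates. In Section 3 we prove the estimate for $u$ and construct the upper and lower solutions. Theorems \ref{thm-rate}, \ref{thm-reg} and \ref{thm-first} are proved in Section 4, and Theorem \ref{thm-sharp} in Appendix A.

\section{Preliminaries}

Let $X$ be a random vector with density $k(-x)$, so that $k_\e*\phi(x)=\E\phi(x+\e X)$ and $\omega=\E[|X|^2\min\{1,\e|X|\}]$. We write
$$
H_\e=\partial_t-L_\e,\qquad H=\partial_t-\Delta,\qquad D=\{v>0\},
$$
$$
E_r=\{x\mid \mathrm{dist}(x,\Omega_0)\ge r\},\qquad Q_r(t,x)=(t-r^2,t]\times B_r(x),
$$
and $G_t$ for the heat kernel, with $G_t=0$ for $t\le0$. Note that $L_\e=\Delta$ on quadratic polynomials. The parameter $\e$ is always small. Unless stated otherwise, constants may depend on $k$, $\gamma_0$, the time horizon $T$ and the sets under consideration, but not on $\e$. Since $T$ and these sets are arbitrary, we use previous estimates on slightly larger sets without comment.

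\subsection{The variational inequalities}

By \cite[Theorem 1.1]{CLZ}, the problem \eqref{nonlocal} has a unique global solution, and $-1\le\gamma_\e\le M$. We take $\gamma_0$ to be a Borel function, and the equation then holds at every $x$. Set $\theta_\e=\gamma_\e^+$ and $v_\e=\int_0^t\theta_\e\,d\tau$. Extend $v_\e$ and $v$ by zero to $t<0$.

Since $\partial_t\gamma_\e\ge-\e^{-2}\gamma_\e^+$, the properties $\gamma_\e\ge0$ and $\gamma_\e>0$ persist in time. In particular $\theta_\e>0$ wherever $v_\e>0$. Integrating \eqref{nonlocal} gives $\gamma_\e=\gamma_0+L_\e v_\e$. Hence, for $t>0$,
\begin{equation}\label{VIe}
v_\e\ge0,\qquad H_\e v_\e\ge\gamma_0,\qquad H_\e v_\e=\gamma_0\ \text{ where }v_\e>0 .
\end{equation}
For $x\notin\bar\Omega_0$ this holds for all $t$, and so does
\begin{equation}\label{ode}
\e^2\partial_tv_\e+v_\e=(k_\e*v_\e-\e^2)^+ .
\end{equation}
For such $x$, at the time $s_\e(x)$ we have $k_\e*v_\e=\e^2$, and therefore $k_\e*\theta_\e>0$. It follows that
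\begin{equation}\label{melt}
t>s_\e(x)\iff v_\e(t,x)>0\iff k_\e*v_\e(t,x)>\e^2\qquad(x\notin\bar\Omega_0).
\end{equation}

We use the following known facts about \eqref{VI}.
\begin{itemize}
\item[(S1)] $0\le\theta\le M$ and $Hv=\gamma_0\chi_D$ a.e., and $s$ has a positive lower bound on each $E_r$ \cite{Fr}. Comparison with a radial stationary supersolution shows that $v(t,\cdot)$ is supported in a ball independent of $t$. Thus $v(t,\cdot)$ is bounded in $W^{2,2n}(\R^n)\subset C^{1,1/2}(\R^n)$, uniformly in $t>0$.
\item[(S2)] By the strong maximum principle and Hopf's lemma, $(0,\infty)\times\bar\Omega_0\subset D$ and $\theta>0$ in $D$. The temperature $\theta$ is continuous for $t>0$ \cite{CF}, and $\nabla^2v$ is bounded in $(-\infty,T]\times E_r$ \cite{C77}.
\item[(S3)] Near a regular point, the free boundary is a $C^\infty$ hypersurface and $v|_D$ is $C^\infty$ up to it \cite{C77,KN}. The set $\Sigma$ has parabolic Hausdorff dimension at most $n-1$ \cite[Theorem 1.1]{FRS}.
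\end{itemize}

\subsection{The maximum principle}

The operator $H_\e$ is applied to Borel functions of at most quadratic growth that are Lipschitz in $t$. Inequalities for $H_\e h$ are meant for every $x$ and a.e.\ $t$.

\begin{lem}\label{lem-mp}
If $H_\e h\le0$ in $O\cap\{h>0\}$, then $H_\e h^+\le0$ in $O$. If moreover $O=(a,b]\times\R^n$, $h$ is bounded above and $h(a,\cdot)\le0$, then $h\le0$ in $O$.
\end{lem}

\begin{proof}
Where $h>0$ we have $L_\e h^+\ge L_\e h$. Where $h\le0$ we have $L_\e h^+\ge0$ and $\partial_th^+=0$ for a.e.\ $t$. This proves the first claim. In the second, $h^+(t)\le\e^{-2}\int_a^tk_\e*h^+d\tau$, and iteration gives $h^+=0$.
\end{proof}

The next lemma says that a strict subsolution which is small must be nonpositive. Put $\eta_r=r^2/(8n+4)$.

\begin{lem}\label{lem-key}
Let $0<r\le1$ and $\lambda>0$, and let $h$ be bounded in $(-\infty,t_1]\times\R^n$. Assume that
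$$
H_\e h\le-\lambda/2\ \text{ in }Q_r(t_1,x_1)\cap\{h>0\},\qquad h\le\eta_r\lambda\ \text{ in }Q_{2r}(t_1,x_1),
$$
and that $4\omega\sup h\le r^3\lambda$. Then $h(t_1,x_1)\le0$. The same holds for $H$, without the last condition, if $h$ is continuous in $Q_{2r}(t_1,x_1)$ and smooth there where it is positive.
\end{lem}

In all applications $r$ is fixed and $\sup h\le C\lambda$, so the last condition holds for small $\e$.

\begin{proof}
Let $\tilde h=h\chi_{B_{2r}(x_1)}$. Since $\e^{-2}\mathbb P(\e|X|\ge r)\le r^{-3}\omega$, we have $H_\e\tilde h\le-\lambda/4$ in $Q_r\cap\{h>0\}$. On $[t_1-r^2,t_1]\times\R^n$ consider
$$
\tilde h-\frac{\lambda}{8n+4}\big(|x-x_1|^2+t_1-t\big).
$$
This function is nonpositive outside $Q_r$ and is a subsolution where it is positive. Lemma \ref{lem-mp} applies. For $H$, use the classical maximum principle.
\end{proof}

\subsection{A priori estimates}

Write $e^{\tau L_\e}\phi(x)=\int\phi(x+y)\,p^\e_\tau(dy)$, and let $q=2n/(2n-1)$.

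\begin{lem}\label{lem-kernel}
The probability measure $p^\e_\tau$ is the sum of a density $\pi_\tau\ge0$ and a nonnegative measure of mass at most $2e^{-c\tau/\e^2}$. For all $\tau,\e>0$,
$$
\|\nabla\pi_\tau\|_{L^1}\le C\tau^{-1/2},\qquad\|\pi_\tau\|_{L^q}\le C\tau^{-1/4},\qquad\|\nabla\pi_\tau\|_{L^q}\le C\tau^{-3/4}.
$$
For fixed $\tau>0$, $p^\e_\tau\to G_\tau$ in total variation as $\e\to0$.
\end{lem}

\begin{proof}
By \textbf{(K)}, $k\ge\alpha\phi$ for some $\alpha\in(0,1)$, where $\phi$ is the uniform density on a small cube centered at $0$. So $p_\tau^\e$ is the convolution of a probability measure with $\sum_{j\ge0}\mathbb P(J=j)\phi_\e^{*j}$, where $J$ is a Poisson variable of mean $\alpha\tau/\e^2$. Let $\pi_\tau$ be the contribution of $j\ge2$. The rest has mass $\mathbb P(J\le1)\le 2e^{-\alpha\tau/(2\e^2)}$.

The function $\phi^{*j}$ is a product of even unimodal densities on $\R$ of height $O(j^{-1/2})$. Hence $\|\phi^{*j}\|_{L^q}\le Cj^{-1/4}$, and $\nabla\phi^{*j}$ has total variation at most $Cj^{-1/2}$. Splitting the convolution into two nearly equal parts gives $\|\nabla\phi^{*j}\|_{L^q}\le Cj^{-3/4}$ for $j\ge2$. For $\phi_\e^{*j}$ the same bounds hold with $\e^2j$ in place of $j$. The three estimates follow, because $\E[J^{-\beta};J\ge2]\le C(\E J)^{-\beta}$ for $0\le\beta\le1$.

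The characteristic function of $p_\tau^\e$ is $\exp(\tau\e^{-2}(\hat k(\e\xi)-1))$, so $p_\tau^\e\to G_\tau$ weakly by \eqref{optimal}. The first estimate then gives $\pi_\tau\to G_\tau$ in $L^1_{loc}$, and hence in $L^1$.
\end{proof}

\begin{prop}\label{prop-apriori}
There is $C$, independent of $t>0$ and $\e$, such that for all $x,y\in\R^n$,
\begin{align}
|v_\e(t,x)-v(t,x)|&\le C(t^{1/4}+t^{3/4})\,\omega+C\e^{3/2},\label{sup}\\
|v_\e(t,x+y)-v_\e(t,x)|&\le C(t^{1/2}|y|+\e^2).\label{trans}
\end{align}
\end{prop}

\begin{proof}
Suppose that $v_1,v_2$ vanish at $t=0$ and satisfy \eqref{VIe} with bounded right hand sides $f_1,f_2$. Let $g$ solve $H_\e g=f_1-f_2$ with $g(0)=0$, and let $S=\sup_{[0,t]\times\R^n}|g|$. Where $h=v_1-v_2-g-S$ is positive, we have $v_1>0$ and so $H_\e h\le0$. By Lemma \ref{lem-mp} and symmetry,
\begin{equation}\label{stab}
|v_1-v_2|\le2S\qquad\text{in }[0,t]\times\R^n .
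\end{equation}
By Lemma \ref{lem-kernel},
$$|e^{\tau L_\e}(\gamma_0(\cdot+y)-\gamma_0)|\le C(|y|\tau^{-1/2}+e^{-c\tau/\e^2}).$$
Duhamel's formula and \eqref{stab} give \eqref{trans}.

Next let $F=L_\e v-\Delta v$, where $\Delta v$ stands for the function $\theta-\gamma_0\chi_D$. Then $v$ satisfies \eqref{VIe} with the right hand side $\gamma_0-F$. By (S1), $|F|\le C\e^{-1/2}$ everywhere, and almost everywhere
$$
F=\E\int_0^1(1-\sigma)\big(\nabla^2v(\cdot+\sigma\e X)-\nabla^2v\big)[X,X]\,d\sigma .
$$
We move the translation onto $\pi_\tau$, and use the bound for $\nabla^2v$ in $L^{2n}$ together with
$$\|\pi_\tau(\cdot-y)-\pi_\tau\|_{L^q}\le C(\tau^{-1/4}+\tau^{-3/4})\min\{1,|y|\}.$$
This gives
$$
|e^{\tau L_\e}F|\le C(\tau^{-1/4}+\tau^{-3/4})\,\omega+C\e^{-1/2}e^{-c\tau/\e^2}.
$$
Now \eqref{sup} follows from Duhamel's formula and \eqref{stab}.
\end{proof}

The following lemma takes the place of interior regularity.

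\begin{lem}\label{lem-upgrade}
Let $O\subset(0,T)\times\R^n$ be open, and let $h_\e$ be uniformly bounded in $[0,T]\times\R^n$ along a sequence $\e\to0$. Assume that on each compact subset of $O$ we have $H_\e h_\e\le C$ for small $\e$. If $h_\e\to h$ in $\mathcal D'(O)$ and $h$ is continuous, then $(h_\e-h)^+\to0$ locally uniformly in $O$.
\end{lem}

\begin{proof}
Let $(t_\e,x_\e)\to(t_1,x_1)\in O$. Choose $r$ and $S$ such that the cylinders $Q_r(t_\e,x_\e)$ lie in a compact subset of $O$ on which $H_\e h_\e\le S$, and such that $|h_\e|\le S$. For $0<\tau<r^2$, Lemma \ref{lem-mp} shows that
$$
h_\e(t_\e-\tau+t,\cdot)\le e^{tL_\e}h_\e(t_\e-\tau,\cdot)+St+2Sr^{-2}\big(|\cdot-x_\e|^2+2nt\big),\qquad0\le t\le\tau .
$$
Indeed, the inequality is trivial at $t=0$ and outside $B_r(x_\e)$. Hence
$$
h_\e(t_\e,x_\e)\le\int h_\e(t_\e-\tau,x_\e+y)\,p_\tau^\e(dy)+C\tau .
$$
Average over $\tau\in(a,2a)$. By Lemma \ref{lem-kernel} and the weak-$*$ convergence of $h_\e$ in $L^\infty(O)$,
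$$
\limsup_{\e\to0}h_\e(t_\e,x_\e)\le\frac1a\int_a^{2a}\Big(\int_{B_r}h(t_1-\tau,x_1+y)G_\tau\,dy+S\int_{\R^n\setminus B_r}G_\tau\,dy\Big)d\tau+Ca .
$$
The right hand side tends to $h(t_1,x_1)$ as $a\to0$.
\end{proof}

\begin{cor}\label{cor-temp}
We have $\theta_\e\to\theta$ locally uniformly in $(0,\infty)\times\R^n$. For any $\eta,T>0$ there is $B>0$ such that, for small $\lambda>0$ and small $\e$,
\begin{equation}\label{shift}
v_\e(t,x)-(1-\lambda)v_\e(t+B\lambda,x)\le\eta\lambda\qquad\text{for }t\le T,\ x\in\R^n .
\end{equation}
The same inequality holds for $v$.
\end{cor}

\begin{proof}
By \eqref{sup}, $\theta_\e\to\theta$ in distributions. We have $H_\e\theta_\e\le0$ for $t>0$, with equality on any compact subset of $D$ when $\e$ is small. Apply Lemma \ref{lem-upgrade} to $\theta_\e$ in $\{t>0\}$ and to $-\theta_\e$ in $D$. Since $\theta_\e\ge0$, and $\theta$ is continuous and vanishes outside $D$, the first claim follows.

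If $v_\e(t+B\lambda,x)\le\eta$, then \eqref{shift} holds by monotonicity in $t$. Otherwise the segment $[t,t+B\lambda]\times\{x\}$ lies in $\{v\ge\eta/2,\ t\le T+1\}$. On this compact subset of $D$ we have $\theta_\e\ge c>0$, and it suffices to take $Bc\ge M(T+1)$. The proof for $v$ is identical.
\end{proof}

\section{Fundamental properties of the classical solution}

\subsection{A gradient estimate up to the singular set}

Let $u=\sqrt{2v}$. The point of \eqref{modica} below is that $|\nabla u|^2$ exceeds $1$ by at most $Cu$, even where the curvature and the speed of the front are unbounded.

\begin{prop}\label{prop-u}
In $D\cap((-\infty,T]\times E_r)$ we have
\begin{gather}
|\nabla^ju|\le Cu^{1-j}\quad(1\le j\le4),\label{derivs}\\
f:=Hu=\frac{|\nabla u|^2-1}{u}\le C,\label{modica}\\
u_t\ge1/C.\label{speed}
\end{gather}
\end{prop}

\begin{proof}
Since $v\ge0$, and $v$ and $\nabla^2v$ are bounded, we have $|\nabla v|\le C\sqrt v$, that is, $|\nabla u|\le C$. As $0\le v_t\le M$, the function $v$ is comparable to $u(t,x)^2$ in $Q_{cu(t,x)}(t,x)$ for a small $c>0$. There $Hv=-1$, so interior estimates give $|\nabla^jv|\le Cu^{2-j}$. This proves \eqref{derivs}.

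The equation $Hv=-1$ reads $uf=|\nabla u|^2-1$. Apply $H$ to both sides:
$$
uHf+f^2-2\nabla u\cdot\nabla f=2\nabla u\cdot\nabla f-2|\nabla^2u|^2 .
$$
With $\mathcal B=uH-4\nabla u\cdot\nabla$, we obtain
$$
\mathcal Bf\le-f^2,\qquad \mathcal B(u^{-2})=u^{-3}\big(-2uf-6|\nabla u|^2+8|\nabla u|^2\big)=2u^{-3}>0 .
$$
Fix $x_1\in E_{2r}$, and let $\Phi=C_0(r^2-|x-x_1|^2)^{-2}$ in $B_r(x_1)$. Since $u$ and $\nabla u$ are bounded, $\mathcal B\Phi\ge-\Phi^2$ if $C_0$ is large. For $\eta>0$ consider
$$f-\Phi-\eta u^{-2}\qquad\text{in }D\cap((-\infty,T]\times B_r(x_1)).$$
As $f\le C/u$, this function tends to $-\infty$ when $u\to0$ or $|x-x_1|\to r$. If it were positive somewhere, it would have a positive maximum. At that point $f>\Phi$ and
$$
0\le\mathcal B(f-\Phi-\eta u^{-2})\le-f^2+\Phi^2<0,
$$
which is impossible. Letting $\eta\to0$ gives $f(t,x_1)\le C_0r^{-4}$, and \eqref{modica} is proved.

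For \eqref{speed}, we may assume $r\le1$. By (S2) there is $B$ such that $v-B\theta\le\eta_r/2$ for $t\le T$. Let $h=u+\lambda(v-B\theta)$, where $\lambda$ is a large constant. Over $E_r$, the function $h$ vanishes outside $D$, $h\le\eta_r\lambda$, and $Hh=f-\lambda\le-\lambda/2$ in $D$. By Lemma \ref{lem-key}, $h\le0$ over $E_{3r}$. Hence $u\le\lambda B\theta=\lambda Buu_t$ there.
\end{proof}

By \eqref{speed},
\begin{equation}\label{growth}
u(t,x)\ge(t-s(x))^+/C\qquad\text{for }t\le T,\ x\in E_r.
\end{equation}
Together with $|\nabla u|\le C$, this recovers Caffarelli's theorem \cite{C78} that $\min\{s,T\}$ is Lipschitz in $E_r$. By (S2), $\min\{s,T\}$ is continuous in $\R^n$, and $D=\{t>s(x)\}$.

It now follows from (S3) that $s$ is smooth in $\Reg$. Near a regular point, $v$ and its first derivatives vanish on $\{t=s(x)\}$. So $v=\frac12a(t,x)(t-s(x))^2$ in $D$ with $a$ smooth, and $Hv=-1$ gives $a|\nabla s|^2=1$ on the free boundary. Thus $u|_D$ is smooth up to the regular free boundary, and
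\begin{equation}\label{bdry}
\nabla u=-\nu,\qquad u_t=1/|\nabla s|\qquad\text{at }(s(x),x),\ x\in\Reg .
\end{equation}

\subsection{Upper and lower solutions}

For $z\ge0$ and $j=1,2$, let
$$
m_j(z)=\E\Big[|X|^2\Big(\frac{|X|}{z+|X|}\Big)^j\Big].
$$
These functions are positive and decrease to $0$. They satisfy $m_2\le m_1\le2n$ and $|zm_j'|+|z^2m_j''|\le8m_j$. We treat three cases together:
\begin{itemize}
\item[(a)] $k$ is arbitrary, $E=E_r$, $m=m_1$ and $\delta=\omega|\log\omega|$;
\item[(b)] $k$ is even, $E=E_r$, $m=m_2$ and $\delta=\omega$;
\item[(c)] $k$ is arbitrary, $E$ is a compact subset of $\Reg$, $m=m_2$ and $\delta=\omega$.
\end{itemize}
In each case
\begin{equation}\label{intm}
\int_0^1m(\zeta/\e)\,d\zeta\le C\delta .
\end{equation}
Indeed, $m_1(\zeta/\e)\le\min\{2n,\omega/\zeta\}$ for $\zeta\le1$, and $\int_0^1m_2(\zeta/\e)d\zeta=m_1(1/\e)\le\omega$.

For a constant $N\ge1$, define
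$$
\mu=\frac{Nm}{1+Nm},\qquad\Psi(z)=\int_0^z(z-\zeta)\mu(\zeta)\,d\zeta,\qquad\psi=\e^2\Psi(u/\e).
$$
Then $\Psi''=\mu$ is decreasing and takes values in $(0,1)$, so $0\le\psi\le v$.

\begin{prop}\label{prop-barrier}
In each of the three cases there are constants $N$, $R$ and $C_2$, independent of $\e$, such that the functions
$$
\ol W=v-\psi,\qquad\ul W=v+\psi-R^2\e^2
$$
satisfy $|\ol W-v|+|\ul W-v|\le C_2\delta$ in $(-\infty,T]\times\R^n$. In $(-\infty,T]\times E$ they satisfy
$$
H_\e\ol W\ge-1-C_2\delta,\qquad\qquad H_\e\ul W\le-1+C_2\delta\ \text{ where }\ul W>0 .
$$
\end{prop}

\begin{proof}
The functions $m$, $m_j$, $\mu$ and $\Psi$ are evaluated at $z=u/\e$ unless an argument is shown.

{\it Step 1. We show that in $D\cap((-\infty,T]\times E)$,
\begin{equation}\label{consist}
|L_\e v-\Delta v|+|L_\e\psi-\Delta\psi|\le C_1(m+\mu m_1+\omega),
\end{equation}
where $C_1$ is independent of $N$.} All constants in this step are independent of $N$.

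We have $|z\mu'|+|z^2\mu''|\le C\mu$, and hence $|\Psi^{(j)}|\le Cz^{2-j}$ for $0\le j\le4$. Let $W$ be $v$ or $\psi$. By \eqref{derivs}, $|\nabla^jW|\le Cu^{2-j}$ in $D$ for $0\le j\le4$, away from $\bar\Omega_0$. In particular $W$ is $C^{1,1}$ in $x$ across the free boundary. Since $W$ is also bounded in $\R^n$, the difference between $W(t,x+y)$ and its Taylor polynomial of degree two at $x$ is at most $C|y|^2$ for all $y$. For $|y|\le cu$, with $c$ small, the difference with the polynomial of degree three is at most $C|y|^4/u^2$. Therefore
$$
\Big|L_\e W-\Delta W-\frac\e6\,\E\big[\nabla^3W[X,X,X];\ \e|X|\le cu\big]\Big|\le C\,\E\Big[|X|^2\min\Big\{1,\frac{\e^2|X|^2}{u^2}\Big\}\Big]\le Cm_2 .
$$
We may assume $c\le1$ and $cu\le1$. Then the cubic term is at most $|\nabla^3W|\min\{\omega,\,um_1\}$ in absolute value. In case (a), this is at most $Cm_1$. In case (b), the cubic term vanishes. In case (c), the derivatives of $u$ are bounded, so $|\nabla^3W|\le C(1+\mu/u)$ and the term is at most $C(\omega+\mu m_1)$. This proves \eqref{consist}.

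\smallskip
{\it Step 2. The region $u\ge R\e$.} Fix $R>0$ with $C_1m_1(R)\le1/4$, and let $N\ge4C_1$. Since $m=\mu(N^{-1}+m)$, the right hand side of \eqref{consist} is at most $\mu+C_1\omega$ in this region. Using $|\nabla u|^2=1+uf$, we find
$$
H\psi=\e\Psi'f-\mu|\nabla u|^2=-\mu+\e(\Psi'-z\mu)f .
$$
As $\mu$ is decreasing and $u$ is bounded, \eqref{intm} gives
\begin{equation}\label{slope}
0\le\e(\Psi'-z\mu)\le\e\Psi'=\int_0^u\mu(\zeta/\e)\,d\zeta\le CN\delta .
\end{equation}
Hence $H\psi\le-\mu+CN\delta$ by \eqref{modica}. Together with $Hv=-1$ and \eqref{consist}, this yields
$$
H_\e\ol W\ge-1-CN\delta-C_1\omega,\qquad H_\e\ul W\le-1+CN\delta+C_1\omega .
$$

\smallskip
{\it Step 3. The region $0\le u<R\e$.} Here $\ul W\le u^2-R^2\e^2<0$, so only $\ol W$ has to be considered. Write $\ol W=\e^2g(u/\e)$, where $g(z)=z^2/2-\Psi(z)$ is nonnegative and increasing. Then $\partial_t\ol W\ge0$. Since $u(t,x+y)\le R\e+C|y|$ for all $y$,
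$$
H_\e\ol W\ge-\e^{-2}\,\E\,\ol W(t,x+\e X)\ge-\E\,g(R+C|X|).
$$
Now $g(z)\le z^2/2$, and $g\to0$ pointwise as $N\to\infty$. So we can fix $N$ for which the last expectation is at most $1$.

Finally, $\psi\le u\,\e\Psi'\le C\delta$ in $(-\infty,T]\times\R^n$ by \eqref{slope}. The proof is complete.
\end{proof}

\section{Proofs of main results}

\subsection{The convergence rate of the free boundary}

For $4C_2\delta\le\lambda\le1$ and $|\sigma|\le1$, set
\begin{equation}\label{hh}
\begin{aligned}
\ol h(t,x)&=v_\e(t,x)-(1-\lambda)\ol W(t+\sigma,x),\\
\ul h(t,x)&=(1+\lambda)\ul W(t+\sigma,x)-v_\e(t,x).
\end{aligned}
\end{equation}
Where $\ol h>0$ we have $v_\e>0$, and where $\ul h>0$ we have $\ul W(t+\sigma,x)>0$. So by \eqref{VIe} and Proposition \ref{prop-barrier}, both functions satisfy
\begin{equation}\label{strict}
H_\e h\le-\lambda/2\qquad\text{in }((-\infty,T]\times E)\cap\{h>0\}.
\end{equation}

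\begin{proof}[Proof of Theorem \ref{thm-rate}]
The convergence of the temperature is part of Corollary \ref{cor-temp}. Consider any of the cases (a)--(c). Choose $r\le1$ so small that the closed $2r$-neighborhood of $E$ lies in a set of the same type, and use the upper and lower solutions for that set. Let $B$ be given by Corollary \ref{cor-temp} for $\eta=\eta_r/2$. Take $\lambda=\Lambda\delta$, with $\sigma=B\lambda$ in $\ol h$ and $\sigma=-B\lambda$ in $\ul h$. By \eqref{sup} and Proposition \ref{prop-barrier},
\begin{align*}
\ol h&\le C\delta+v(t,x)-(1-\lambda)v(t+B\lambda,x),\\
\ul h&\le C\delta+v(t-B\lambda,x)-(1-\lambda)v(t,x)
\end{align*}
in $(-\infty,T]\times\R^n$, with $C$ independent of $\Lambda$. Fix $\Lambda\ge\max\{4C_2,2C/\eta_r\}$. By \eqref{shift}, both functions are at most $\eta_r\lambda$ for small $\e$. By \eqref{strict} and Lemma \ref{lem-key}, they are nonpositive in $(-\infty,T]\times E$. Therefore
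\begin{equation}\label{sandwich}
v(t-C\delta,x)-R^2\e^2\le v_\e(t,x)\le v(t+C\delta,x)\qquad\text{for }t\le T,\ x\in E .
\end{equation}
The upper bound shows that $v_\e(t,x)=0$ for $t\le s(x)-C\delta$. The lower bound and \eqref{growth} show that $v_\e(t,x)>0$ for $t\ge s(x)+C\delta+C'\e$. By \eqref{melt},
$$
|\min\{s_\e,T\}-\min\{s,T\}|\le C\delta\qquad\text{in }E .
$$
In case (c), this gives (ii).

Given $t_*>0$, (S2) and \eqref{sup} show that $s\le t_*/2$ and $s_\e\le t_*/2$ in a fixed neighborhood of $\bar\Omega_0$ for small $\e$. Together with cases (a) and (b), this gives (i) and the uniform convergence in $\R^n$.
\end{proof}

\subsection{Regularity of the free boundary}

We now compare $v_\e$ with its own translates.

\begin{proof}[Proof of Theorem \ref{thm-reg}]
{\it Step 1. We construct $\tilde v_\e$, equal to $v_\e$ outside $\bar\Omega_0$ and to $v_\e+O(\e^2)$ in $\bar\Omega_0$, such that for bounded times
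\begin{equation}\label{tildelip}
|\tilde v_\e(t+\sigma,x+y)-\tilde v_\e(t,x)|\le C(|\sigma|+d_\e(y))\qquad\text{for all }x,y\in\R^n,
\end{equation}
and such that $H_\e\tilde v_\e=H_\e v_\e+F_\e$ outside $\bar\Omega_0$, where $F_\e$, $\partial_tF_\e$ and $\nabla F_\e$ tend to zero uniformly over each $E_r$.}

If $d_\e(y)=|y|+\e^2$, take $\tilde v_\e=v_\e$ and use \eqref{trans}. Now assume \textbf{(K$'$)}, and let $q_\e=k_\e*v_\e$. By \eqref{trans},
$$
|\nabla q_\e(t,x)|=\Big|\int\nabla k_\e(y)\big(v_\e(t,x-y)-v_\e(t,x)\big)dy\Big|\le C\int|\nabla k_\e|(|y|+\e^2)\,dy\le C .
$$
Also $|\partial_tq_\e|\le M$. For all $x\in\R^n$, define
$$
\tilde v_\e(t,x)=\int_0^\infty e^{-\tau}\big(q_\e(t-\e^2\tau,x)-\e^2\big)^+d\tau .
$$
Then \eqref{tildelip} holds. By \eqref{ode}, the function $g_\e=\e^{-2}(v_\e-\tilde v_\e)$ vanishes outside $\bar\Omega_0$. In $\bar\Omega_0$ it solves
$$\e^2\partial_tg_\e+g_\e=\gamma_0+\min\{\e^{-2}q_\e,1\}\qquad\text{for }t>0,$$
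so $|g_\e|+\e^2|\partial_tg_\e|\le C$. We have $F_\e=k_\e*g_\e$, and over $E_r$,
$$
|F_\e|+|\partial_tF_\e|+|\nabla F_\e|\le C\int_{|x|\ge r/\e}\big(\e^{-2}k+\e^{-1}|\nabla k|\big)dx\to0 .
$$

For small $y\ne0$, write $d=d_\e(y)$ and set
$$
h(t,x)=\tilde v_\e(t,x)-(1-\lambda)\tilde v_\e(t+\sigma,x+y),
$$
where $\lambda$ is a fixed positive multiple of $d$ and $\sigma=O(d)$. By \eqref{tildelip}, $|h|\le C\lambda$. By \eqref{VIe}, over each $E_r$ and for small $\e$,
\begin{equation}\label{hsub}
H_\e h\le-\lambda+o(d)\le-\lambda/2\qquad\text{where }v_\e>0 .
\end{equation}
In particular, \eqref{hsub} holds where $h>0$.

\smallskip
{\it Step 2. Proof of (i).} Choose $r\le1$ with $K\subset E_{4r}$, and $T>\sup_Ks+1$. Let $B$ be given by Corollary \ref{cor-temp} for $\eta=\eta_r/2$, and take $\lambda=\Lambda d$ and $\sigma=B\lambda$. By \eqref{tildelip} and \eqref{shift},
$$h\le Cd+\eta_r\lambda/2\le\eta_r\lambda\qquad\text{over }E_r,$$
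if $\Lambda$ is fixed large and $\e$ and $y$ are small. Lemma \ref{lem-key} gives $h\le0$ in $(-\infty,T]\times K$. Thus $v_\e(t,x)>0$ implies $v_\e(t+\sigma,x+y)>0$, and so $s_\e(x+y)\le s_\e(x)+B\Lambda d$ for $x\in K$. This proves (i) for nearby points. For the other pairs it is trivial, because $s_\e\le T$ in $K$.

\smallskip
{\it Step 3. Proof of (ii).} Fix $x_0\in\Reg$ and $\eta>0$, and put $t_0=s(x_0)$ and $p=\nabla s(x_0)$. By \eqref{bdry}, the point $(t_0,x_0)$ has a small neighborhood $O$ such that
\begin{equation}\label{cone}
u/2+|\nabla u+u_t\,p|\le\eta\,u_t\qquad\text{in }O\cap D .
\end{equation}
Take $\lambda=d$ and $\sigma=p\cdot y+\eta d$. We claim that {\it $h^+/d\to0$ locally uniformly in $O$ as $(\e,y)\to(0,0)$.}

It suffices to consider sequences along which $y/d\to\xi$, with $|\xi|\le1$. Since $\tilde v_\e\to v$ uniformly, $h/d$ converges in distributions to the continuous function
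$$
v-\xi\cdot\nabla v-(p\cdot\xi+\eta)\theta .
$$
In $O\cap D$ this equals $u\,[u/2-\xi\cdot(\nabla u+u_tp)-\eta u_t]$, which is nonpositive by \eqref{cone}. By \eqref{hsub} and Lemma \ref{lem-upgrade}, $h^+/d\to0$ in $O\cap D$. At a point of $O$ with $t<s(x)$, we have $h\le v_\e=0$ for small $\e$ by Theorem \ref{thm-rate}. Hence $h^+/d\to0$ a.e.\ in $O$. By \eqref{hsub} and Lemma \ref{lem-mp}, $H_\e h^+\le0$ in all of $O$. A second application of Lemma \ref{lem-upgrade} proves the claim.

By the claim and Lemma \ref{lem-key}, $h\le0$ in a fixed neighborhood of $(t_0,x_0)$ for all small $\e$ and $y$. This neighborhood contains $(s_\e(x),x)$ when $x$ is near $x_0$ and $\e$ is small. As in Step 2, we get $s_\e(x+y)-s_\e(x)\le p\cdot y+\eta d$. Exchanging the two points, we conclude that
$$
|s_\e(x')-s_\e(x)-p\cdot(x'-x)|\le\eta\,d_\e(x'-x)
$$
for $x,x'$ in a ball around $x_0$ that does not depend on $\e$. In a smaller ball, the same holds for $s$. Cover $K$ by finitely many such balls. Then the quotient in (ii) is at most $2\eta$ when $|x-x'|$ is below a fixed positive number. For the other pairs it tends to zero by Theorem \ref{thm-rate}. This proves (ii).

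\smallskip
{\it Step 4. Proof of (iii).} Under \textbf{(K$'$)}, $q_\e$ is of class $C^1$ for $t>0$. By Section 2.1, $s_\e(x)$ is determined by $q_\e(s_\e(x),x)=\e^2$, and $\partial_tq_\e>0$ at this point. So $s_\e$ is $C^1$ by the implicit function theorem. The convergence of the gradients follows from (ii).
\end{proof}

\subsection{The first order correction}

In this subsection $\E|X|^3<\infty$, so that $\omega\le C\e$. We first identify the correction inside the water.

\begin{lem}\label{lem-w}
The problem \eqref{linear} has a unique solution $w$ that is bounded on bounded time intervals, and $w$ is smooth up to the regular free boundary. If $w$ is extended by zero outside $D$, then
$$w_\e:=(v_\e-v)/\e\to w\qquad\text{locally uniformly in }(0,\infty)\times\Reg .$$
\end{lem}

\begin{proof}
Let $z$ be the difference of two solutions. Then $|z|$, extended by zero, is continuous and subcaloric in $\{t>0\}\setminus\Sigma$. Fix $0<t_*<T$ and $\eta>0$. By (S3), the compact set $\Sigma\cap\{t_*\le t\le T\}$ is covered by finitely many cylinders $\{|x-x_i|<r_i,\ |t-t_i|<r_i^2\}$ with $\sum r_i^n\le\eta$. The function
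$$
\Phi(t,x)=C\sum_ir_i^n\,G_{t-t_i+2r_i^2}(x-x_i)
$$
is supercaloric. For some $C$ independent of $\eta$, it exceeds $\sup_{t\le T}|z|$ on these cylinders. By the maximum principle, $|z|\le\|z(t_*,\cdot)\|_{L^\infty}+\Phi$ for $t_*\le t<T$. Since $\|\Phi(t,\cdot)\|_{L^1}\le C\eta$, letting $\eta\to0$ and then $t_*\to0$ gives $z=0$.

By \eqref{sup}, every sequence $\e\to0$ has a subsequence along which $w_\e$ converges weakly-$*$ on bounded time intervals. Its limit $w$ satisfies $|w|\le C(t^{1/4}+t^{3/4})$. On a compact subset of $D$, for small $\e$,
\begin{equation}\label{we}
H_\e w_\e=\e^{-1}(L_\e-\Delta)v .
\end{equation}
For a test function $\phi$, Taylor's formula and dominated convergence give $L_\e^*\phi\to\Delta\phi$ and $\e^{-1}(L_\e^*-\Delta)\phi\to\mathcal P^*\phi$ in $L^1$, where the star denotes the adjoint. So $Hw=\mathcal Pv$ in $D$.

In $D\setminus(\R\times\bar\Omega_0)$, the functions $v$ and $w$ are smooth, and the right hand side of \eqref{we} is locally bounded uniformly in $\e$. Lemma \ref{lem-upgrade}, applied to $\pm w_\e$, gives locally uniform convergence there. Over a compact subset of $\Reg$, $u$ is Lipschitz in $t$, so \eqref{sandwich} gives $|w_\e|\le C(u+\e)$. Hence the convergence is locally uniform in $(0,\infty)\times\Reg$, and $w$ solves \eqref{linear}. By uniqueness, the whole family converges. Smoothness up to the regular free boundary follows from (S3) and the Schauder estimates.
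\end{proof}

Next we describe the boundary layer. The construction is classical in the theory of random walks; compare \cite{Ho}.

\begin{lem}\label{lem-profile}
Let $\nu$ be a unit vector and $Y=-X\cdot\nu$. There is a continuous function $U$, zero in $(-\infty,0]$ and strictly increasing in $[0,\infty)$, such that
$$
U(z)=\big(\E U(z+Y)-1\big)^+,\qquad U(z)=\tfrac12z^2+\rho(\nu)z+o(z)\quad\text{as }z\to\infty .
$$
Moreover, $\E U(z+Y)-1$ has the same sign as $z$.
\end{lem}

\begin{proof}
Start the walk with steps distributed as $Y$ at $z\ge0$, and let $-\varphi(z)$ be the expectation of its first negative value. Since $\E Y=0$ and $\E|Y|^3<\infty$, we have $\E Z_\nu^2<\infty$ \cite{Do}. The function $\varphi$ is the mean residual life of the renewal process with increments distributed as $Z_\nu$, and $Z_\nu$ has a density. By the key renewal theorem \cite[Chapter XI]{Fe}, $\varphi$ is bounded and $\varphi(z)\to\rho(\nu)$ as $z\to\infty$.

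Put $\varphi=0$ in $(-\infty,0)$, and define $U(z)=\frac12(z^+)^2+\int_0^z\varphi$. Conditioning on the first step gives $\varphi(z)=\E(z+Y)^-+\E\varphi(z+Y)$ for $z\ge0$. As $\E Y=0$, this says that $\E U'(z+Y)=U'(z)$ for $z>0$. So the function
$$
\E U(z+Y)-U(z)=1-\tfrac12\E\big((z+Y)^-\big)^2+\E\int_z^{z+Y}\varphi
$$
is constant in $[0,\infty)$. Its limit at infinity is $1+\rho(\nu)\E Y=1$. For $z<0$, we have $\E U(z+Y)<\E U(Y)=1$. All the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-first}]
Let $x_\e\to x_0\in\Reg$ along a sequence $\e\to0$. Put
$$t_0=s(x_0),\quad a=|\nabla s(x_0)|,\quad\nu=\nu(x_0),\quad\rho=\rho(\nu),\quad b=-\partial_\nu w(t_0,x_0).$$
In view of Lemma \ref{lem-w}, it suffices to prove that
\begin{equation}\label{goal}
\e^{-1}\big(s_\e(x_\e)-s(x_\e)\big)\to a(\rho-b).
\end{equation}

{\it Step 1. We choose the time shifts in \eqref{hh} precisely.} Use case (c), with $E$ a small closed ball around $x_0$. Since $\int_0^\infty m_2\,dz=\E|X|^3$, the number $\kappa=\int_0^\infty\mu\,dz$ is finite. Thus $\Psi(z)=\kappa z+o(z)$ as $z\to\infty$, and $\psi/\e\to\kappa u$ uniformly. Take $\lambda=\Lambda\e$, with $\Lambda$ fixed so that $\lambda\ge4C_2\delta$. For $\eta>0$, use in $\ol h$ and $\ul h$ respectively the shifts
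$$
\ol\sigma=\e a(b+\kappa+\eta),\qquad\ul\sigma=\e a(b-\kappa-\eta).
$$
Both functions are $O(\e)$ in $(-\infty,T]\times\R^n$. By Lemma \ref{lem-w}, uniformly near $(t_0,x_0)$,
\begin{align*}
\ol h/\e&\to w+\Lambda v+\kappa u-(b+\kappa+\eta)a\theta,\\
\ul h/\e&\to-w+\Lambda v+\kappa u+(b-\kappa-\eta)a\theta .
\end{align*}
By \eqref{bdry}, as $(t,x)\to(t_0,x_0)$ we have $w=(b+o(1))u$, $a\theta=(1+o(1))u$ and $v=o(1)u$. So both limits equal $(-\eta+o(1))u$, and they are nonpositive in a neighborhood of $(t_0,x_0)$. By \eqref{strict} and Lemma \ref{lem-key}, in a smaller neighborhood and for small $\e$,
\begin{equation}\label{fine}
\ul W(t+\ul\sigma,x)\le v_\e(t,x)\le\ol W(t+\ol\sigma,x).
\end{equation}

\smallskip
{\it Step 2. We pass to the scale $\e$.} Fix $\beta\in\R$, and set
$$
V_\e(\tau,y)=\e^{-2}v_\e\big(s(x_\e)+\e a\beta+\e^2\tau,\ x_\e+\e y\big),\qquad z=z(y)=\beta-y\cdot\nu,
$$
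$$
\ol V(y)=\limsup_{\e\to0}V_\e(0,y),\qquad\ul V(y)=\lim_{\tau\to-\infty}\liminf_{\e\to0}V_\e(\tau,y).
$$
The function $V_\e$ is nondecreasing in $\tau$, so $0\le\ul V\le\liminf V_\e(0,\cdot)\le\ol V$. By \eqref{sandwich} and the boundedness of $v_\e$, we have $V_\e(0,y)\le C(1+|y|^2)$ for all $y$.

For fixed $y$ and small $\e$, \eqref{ode} reads $\partial_\tau V_\e+V_\e=(k*V_\e-1)^+$. By monotonicity in $\tau$, for every $l>0$,
$$
(1-e^{-l})\big(k*V_\e(\tau-l,y)-1\big)^+\le V_\e(\tau,y)\le\big(k*V_\e(\tau,y)-1\big)^+ .
$$
Fatou's lemma yields
\begin{equation}\label{subsuper}
\ol V\le(k*\ol V-1)^+,\qquad\ul V\ge(k*\ul V-1)^+\qquad\text{in }\R^n .
\end{equation}
Let $g_\pm(z)=\frac12(z^+)^2\pm\Psi(z^+)$. In \eqref{fine}, use \eqref{bdry} and let first $\e\to0$ and then $\eta\to0$. This gives
\begin{equation}\label{far}
g_+(z+b-\kappa)-R^2\le\ul V\le\ol V\le g_-(z+b+\kappa).
\end{equation}
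Both bounds equal $\frac12z^2+bz+o(z)$ as $z\to\infty$, and the upper bound vanishes for $z\le-b-\kappa$.

\smallskip
{\it Step 3. We identify the limit.} For $c\in\R$, let $U_c(y)=U(z(y)+c)$. By Lemma \ref{lem-profile}, $U_c=(k*U_c-1)^+$ and $U_c=\frac12z^2+(c+\rho)z+o(z)$. Let
$$
\phi=(\ol V-U_c)^+\ \text{ if }c>b-\rho,\qquad\phi=(U_c-\ul V)^+\ \text{ if }c<b-\rho .
$$
By \eqref{far}, $\phi$ is bounded and vanishes outside a slab $\{|y\cdot\nu|\le C\}$. By \eqref{subsuper}, $\phi\le k*\phi$, and so $\phi\le k^{*j}*\phi$ for all $j$. The right hand side tends to zero as $j\to\infty$ by the central limit theorem. Hence $\phi=0$. Letting $c\to b-\rho$ from both sides, we see that $V_\e(0,\cdot)\to U_{b-\rho}$ pointwise.

By dominated convergence,
$$
\e^{-2}\,k_\e*v_\e\big(s(x_\e)+\e a\beta,\ x_\e\big)=k*V_\e(0,0)\to\E\,U(\beta+b-\rho+Y).
$$
By Lemma \ref{lem-profile}, this limit is larger than $1$ if $\beta>\rho-b$, and smaller than $1$ if $\beta<\rho-b$. By \eqref{melt}, for small $\e$ we have $s_\e(x_\e)<s(x_\e)+\e a\beta$ in the first case, and $s_\e(x_\e)\ge s(x_\e)+\e a\beta$ in the second. This proves \eqref{goal}.
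\end{proof}

\appendix

\section{Proof of Theorem \ref{thm-sharp}}

Let $\Omega_0=B_a(0)$. The solution $v$ is radial and has compact support in $x$. For $r=|x|>a$ we have $\Delta v=\theta+\chi_D\ge0$, so $v_r\le0$ there. Hence $\Omega(t)$ is a ball, whose radius we denote by $R(t)$. The ice has density $1/2$ at each free boundary point, so all these points are regular. The function $R$ is bounded, and it is smooth and increasing in $(0,\infty)$ because it is the inverse of $s$. Moreover $v_{rr}\ge1$ for $a<r<R(t)$, and thus
\begin{equation}\label{radial}
v(t,x)\ge\tfrac12(R(t)-|x|)^2\qquad\text{for }a<|x|<R(t).
\end{equation}

Suppose first that $\E|X|^3<\infty$. Since $\mathcal Pv$ is odd in $x$, so is $w$, by uniqueness. The coefficients of $\e$ in \eqref{expansion} at $x$ and $-x$ therefore add up to $|\nabla s|(\rho(\nu)+\rho(-\nu))>0$. As $\omega\le C\e$, the lower bound follows.

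From now on let $\E|X|^3=\infty$, so that $\e/\omega\to0$. The idea is that the ice stores an amount of energy of order $\omega$, which has to be compensated by a displacement of the front. Fix $0<t_*<1<T$, and set
$$
K=\{t_*/2\le s\le T+1\},\qquad\mathcal E=\sup_K|s_\e-s|,\qquad\mathcal M=\e^{-2}(k_\e*v_\e)\,\chi_{\R^n\setminus\Omega_\e(t)} .
$$
Below, $c$ and $C$ do not depend on $t_*$ and $T$, while $\e$ is small depending on both.

\smallskip
{\it Step 1. We show that}
\begin{equation}\label{mush}
\int_{\R^n}(1+|x|^2)\mathcal M(t,x)\,dx\ge c\,\omega\qquad\text{for }1\le t\le T .
\end{equation}
Let $l_0=R(1)-a$. By Theorem \ref{thm-rate}, \eqref{sandwich} in case (c), and \eqref{radial}, there is $C_T$ such that for $1\le t\le T$ we have $\Omega_\e(t)\subset B_{R(t)+C_T\omega}(0)$ and
$$
v_\e(t,x')\ge\tfrac14(R(t)-|x'|)^2\qquad\text{if }C_T\omega\le R(t)-|x'|\le l_0/4 .
$$
Let $|y|\ge8C_T\omega$ and $l=\min\{|y|,l_0\}$. The points $x'$ with
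$$l/8\le R(t)-|x'|\le l/4,\qquad -x'\cdot y\ge|x'||y|/2$$
form a set of measure at least $cl$. For such points, $v_\e(t,x')\ge cl^2$ and $|x'-y|\ge R(t)+|y|/4$. In particular $x'-y\notin\Omega_\e(t)$. Therefore
$$
\int_{\R^n\setminus\Omega_\e(t)}(1+|x|^2)\,v_\e(t,x+y)\,dx\ge cl^3(1+|y|^2)\ge c|y|^2\min\{1,|y|\}.
$$
Put $y=\e X$ and take the expectation. The left hand side of \eqref{mush} is at least
$$
c\,\omega\Big(1-\E\big[|X|^2\min\{\e|X|/\omega,\ 8C_T\}\big]\Big).
$$
The last expectation tends to zero because $\e/\omega\to0$. This proves \eqref{mush}.

\smallskip
{\it Step 2. We use the balance of energy and of its second moment.} Let $z=v_\e-v$. By Theorem \ref{thm-rate}, for $t\le T$ the function $z(t,\cdot)$ is supported in a ball independent of $T$. We have
$$
\gamma_0+L_\e v_\e=\theta_\e-1+\chi_{\Omega_\e(t)}+\mathcal M,\qquad\gamma_0+\Delta v=\theta-1+\chi_{\Omega(t)}\quad\text{a.e.}
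$$
So for every quadratic polynomial $\phi$,
\begin{equation}\label{balance}
\frac d{dt}\int z\phi\,dx+\int(\chi_{\Omega_\e(t)}-\chi_{\Omega(t)})\phi\,dx+\int\mathcal M\phi\,dx=\int z\,\Delta\phi\,dx .
\end{equation}
For $t_*\le t\le T$, the sets $\Omega_\e(t)$ and $\Omega(t)$ differ only inside $K$. Hence
$$\int_{t_*}^T\!\!\int|\chi_{\Omega_\e(t)}-\chi_{\Omega(t)}|\,dx\,dt\le C\mathcal E .$$
Take $\phi=1$ in \eqref{balance}. Since $\mathcal M\ge0$, \eqref{sup} gives
$$
\int z(t,x)\,dx\le C\big(t_*^{1/4}\omega+\e^{3/2}+\mathcal E\big)\qquad\text{for }t_*\le t\le T .
$$
Next take $\phi=1+|x|^2$ and integrate over $[1,T]$. By the last inequality, \eqref{mush} and \eqref{sup},
$$
c(T-1)\,\omega\le CT^{3/4}\omega+CT\big(t_*^{1/4}\omega+\e^{3/2}+\mathcal E\big).
$$
Fix $T$ large and $t_*$ small. Since $\e^{3/2}=o(\omega)$, we obtain $\mathcal E\ge c\,\omega$ for all small $\e$.

Finally, $\omega(\e)/\e$ increases to $\int|x|^3k\,dx$ as $\e\to0$. Together with Theorem \ref{thm-rate}(ii), this gives the last assertion of Theorem \ref{thm-sharp}. \qed

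\end{document}
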